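\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Nin}{\mathcal{N}_{\rm in}}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof for acyclic Gaussian networks]{A short proof of the large-deviations bound\\ for acyclic networks of Gaussian queues}
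\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the many-sources overflow probability of a queue in an acyclic network with correlated Gaussian inputs and deterministic routing. Zubeldia and Mandjes bounded its exponential decay rate from below by an inf-sup of an explicit three-case expression. We give a short proof of this bound. The queue length is the difference of two minima of a single function, and all three cases follow from one application of the Cauchy--Schwarz inequality.

The original argument takes the existence of the decay rate from a continuity statement whose proof is omitted. We prove this statement for every threshold unless a non-negative combination of input increments is deterministic, and for all but countably many thresholds in general. An example shows that it can fail at the remaining thresholds. There we prove the bound for the lower limit, with the index sets closed.
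\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Traffic that aggregates many connections is often modeled as a Gaussian process, and buffers are sized so that overflow is rare. This leads to the question of how fast an overflow probability decays when the number of sources, the service rates and the buffer sizes grow in proportion.

For a single queue the answer is a one-dimensional minimization \cite{BD,AMN}. In a network the downstream queues no longer have Gaussian input. Mandjes and van Uitert \cite{MvU} wrote overflow at the second queue of a tandem as a union of intersections of half-spaces of paths. They bounded its decay rate by keeping two half-spaces from each intersection. Zubeldia and Mandjes \cite{ZM} extended this bound to all acyclic networks with correlated inputs. Their Theorem~3 is the subject of this paper, and we know of no proof of it other than theirs.

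That proof first derives a formula for the input of each node by an induction on nested suprema, and then rearranges the overflow event. It applies Schilder's theorem to this event, applies Schilder's and Cram\'er's theorems to the two-constraint events, and evaluates a quadratic program case by case. The existence of the decay rate is stated as \cite[Prop.~1]{ZM}, with a reference to the tandem case in place of a proof.

\subsection{Our contribution}
We keep the two-constraint idea of \cite{MvU,ZM}. We use Schilder's theorem once and assume no result of either paper.
\begin{itemize}
\item[(i)] We track the running minimum of the net input of each node. The network equations become a one-line recursion, whose solution gives the queue length directly (Lemma~\ref{lem:rep}).
\item[(ii)] We deduce the bound from the Cauchy--Schwarz inequality (Theorem~\ref{thm:main}). Cram\'er's theorem, the busy-period analysis and the differentiability assumption of \cite{ZM} are not needed. The whole argument for the inequality is in Appendices~\ref{app:rep} and~\ref{app:main}.
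\item[(iii)] We supply the omitted proof that the decay rate exists (Proposition~\ref{prop:exist}).
\end{itemize}

Item (iii) needs a qualification, because \cite[Prop.~1]{ZM} is false in its stated generality (Section~\ref{sec:counter}). We prove it for every threshold unless the inputs cancel exactly, in the sense of Definition~\ref{def:cancel}. For inputs that do cancel, we prove it outside a countable set of thresholds. We obtain the conclusion of \cite[Thm.~3]{ZM} as printed whenever the continuity property on which it rests is true. At the other thresholds we prove the bound for the lower limit and with closed index sets, and we do not decide whether the printed form holds.

Several ingredients are standard. The recursion is the fixed-point equation of the reflection map \cite{HR}; see \cite{DDR} for its solution on trees. Exchanging coordinatewise minima and maxima is a familiar lattice argument \cite{Topkis}. The multipliers in Lemma~\ref{lem:two} are those of Lagrange duality; see \cite{AMS} for duality in Gaussian problems with infinitely many constraints. Proving continuity by perturbing a path of finite rate follows \cite[Thm.~3.1]{MvU}.

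\subsection{Organization of the paper}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. Section~\ref{sec:ex} contains two examples, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Model and preliminaries}\label{sec:model}

This section recalls the model of \cite{ZM} and the large-deviations theorem that we use.

\subsection{Notation for the graph}
Consider a directed acyclic graph on $\{1,\dots,k\}$, and let $\Nin(j)$ be the set of inbound neighbors of node $j$. Let $\cP_m(j)$ be the set of directed paths that end at $j$ and have at least $m$ nodes. A path $r$ starts at the node $r_1$, and deleting this node leaves the path $r_+$.

Fix a node $i$. The letters $u,v$ denote times. The letters $s,t$ denote vectors of times indexed by $\cP_1(i)$, and $t_i$ is the coordinate of the trivial path $(i)$. Inequalities, $\wedge$, $\vee$ and addition of a scalar act coordinatewise. The cone
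\[
\cC\triangleq\{t:\ t_r\le t_{r_+}\text{ for all }r\in\cP_2(i)\}
\]
is convex, and is stable under $\wedge$, $\vee$ and addition of scalars. We also need the sets
\begin{align*}
\cT_i&\triangleq\{t:\ t_i<0,\ \ t_r<t_{r_+}\ \forall r\in\cP_2(i)\},
&\overline\cT_i&\triangleq\{t\in\cC:\ t_i\le0\},\\
\cS_i(t)&\triangleq\{s:\ s_i=0,\ \ t_r<s_r<s_{r_+}\ \forall r\in\cP_2(i)\},
&\overline\cS_i(t)&\triangleq\{s\in\cC:\ s_i=0,\ s\ge t\}.
\end{align*}

\subsection{The network}
Node $j$ has service rate $n\mu_j$ and receives exogenous work $A_j^{(n)}$ at mean rate $n\lambda_j$. A fraction $p_{l,j}$ of the output of $l$ is sent to $j$. We take $p_{l,j}>0$ on every edge, since an edge of weight zero only adds time variables on which nothing depends. Write $A_j^{(n)}(u,v)\triangleq A_j^{(n)}(v)-A_j^{(n)}(u)$. The input, queue length and output of node $j$ are defined by
\begin{equation}\label{eq:net}
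\begin{aligned}
I^{(n)}_j(u,v)&=A^{(n)}_j(u,v)+\sum_{l\in\Nin(j)}p_{l,j}D^{(n)}_l(u,v),\\
Q^{(n)}_j(v)&=\sup_{u<v}\big\{I^{(n)}_j(u,v)-n\mu_j(v-u)\big\},\\
D^{(n)}_j(u,v)&=Q^{(n)}_j(u)+I^{(n)}_j(u,v)-Q^{(n)}_j(v).
\end{aligned}
\end{equation}
The steady-state queue length is $Q_i^{(n)}\triangleq Q_i^{(n)}(0)$. Let $\Pi_r$ be the product of the routing fractions along $r$, and let $\overline\lambda_j\triangleq\sum_{r\in\cP_1(j)}\Pi_r\lambda_{r_1}$.

\begin{assumption}\label{ass:stable}
For every node $j$, we have $d_j\triangleq\mu_j-\overline\lambda_j>0$.
\end{assumption}

Define the constants
\[
\kappa_j\triangleq\mu_j-\lambda_j-\sum_{l\in\Nin(j)}p_{l,j}\mu_l=d_j-\sum_{l\in\Nin(j)}p_{l,j}d_l,
\]
which may have either sign. Substituting the second expression and collecting terms gives
\begin{equation}\label{eq:drift}
-\sum_{r\in\cP_1(i)}\Pi_r\kappa_{r_1}t_r=-d_it_i+\sum_{r\in\cP_2(i)}\Pi_rd_{r_1}(t_{r_+}-t_r).
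\end{equation}
In particular, $\sum_{r\in\cP_1(i)}\Pi_r\kappa_{r_1}=d_i$.

\subsection{Gaussian inputs}
The process $A^{(n)}$ is the sum of $n$ independent copies of a continuous $\RR^k$-valued Gaussian process that has stationary increments and vanishes at time $0$. The law of the centered process
\[
\hat A(u)\triangleq\frac{A^{(n)}(u)-n\lambda u}{\sqrt n}
\]
therefore does not depend on $n$. The next assumption is implied by \cite[Assumption~2]{ZM}.

\begin{assumption}\label{ass:var}
For every node $j$, we have $\Var\hat A_j(u)=o(u^2)$ as $|u|\to\infty$.
\end{assumption}

\begin{definition}\label{def:cancel}
A node $j$ is \emph{noisy} if $\hat A_j$ is not identically zero. The inputs \emph{cancel} if there are finite non-negative measures $\nu_j$ of compact support, one for each noisy node and not all zero, such that
\begin{equation}\label{eq:cancel}
\sum_j\int\big[\hat A_j(u+1)-\hat A_j(u)\big]\,\nu_j(du)=0\quad\text{almost surely.}
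\end{equation}
\end{definition}

\begin{remark}\label{rem:cancel}
Cancellation is a form of perfect negative dependence. Each of the following conditions excludes it.
\begin{itemize}
\item[(i)] All increments are non-negatively correlated. The variance of the sum in \eqref{eq:cancel} is then the integral of a non-negative continuous kernel that is positive on the diagonal.
\item[(ii)] The unit increments of the noisy inputs have a spectral density matrix that is positive definite on a set of positive measure. The variance is then positive because the Fourier transform of $(\nu_j)$ is analytic and not identically zero. This covers independent fractional Brownian motions with arbitrary Hurst indices.
\end{itemize}
Nodes without random input are allowed in both cases.
\end{remark}

\subsection{Sample-path large deviations}
Let $\Omega^k$ be the separable Banach space of continuous $f:\RR\to\RR^k$ with $f(0)=0$ and $f(u)=o(|u|)$ as $|u|\to\infty$. Its norm is $\sup_u|f(u)|/(1+|u|)$.

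Almost surely $\hat A\in\Omega^k$. Indeed, $\hat A(m)/m$ converges along the integers by the ergodic theorem, and the limit is $0$ by Assumption~\ref{ass:var}. The oscillations of $\hat A$ on the intervals $[m,m+1]$ are identically distributed and, by Fernique's theorem, integrable. So they are $o(|m|)$ by the Borel--Cantelli lemma.

Let $\cH$ be the closed linear span in $L^2$ of the variables $\hat A_j(u)$, with inner product $\langle\cdot,\cdot\rangle$. For $\xi\in\cH$ put
\[
f^\xi_j(u)\triangleq-\langle\xi,\hat A_j(u)\rangle,\qquad \II(f^\xi)\triangleq\tfrac12\|\xi\|^2.
\]
The minus sign is for later convenience. The paths $f^\xi$ form the reproducing kernel Hilbert space $\cR\subset\Omega^k$, and we set $\II=\infty$ outside $\cR$.

\begin{theorem}[Generalized Schilder theorem {\cite[Sec.~3.4]{DS}}]\label{thm:schilder}
For closed $F\subset\Omega^k$ and open $G\subset\Omega^k$,
\[
\limsup_{n\to\infty}\frac1n\log\PP\big(\hat A/\sqrt n\in F\big)\le-\inf_F\II,\qquad
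\liminf_{n\to\infty}\frac1n\log\PP\big(\hat A/\sqrt n\in G\big)\ge-\inf_G\II.
\]
\end{theorem}

Define the time shift $\theta_vf(u)\triangleq f(u+v)-f(v)$. Since the increments are stationary, $U_v\hat A_j(u)\triangleq\hat A_j(u+v)-\hat A_j(v)$ defines a strongly continuous unitary group on $\cH$, and $\theta_vf^\xi=f^{U_{-v}\xi}$. Hence shifts preserve $\II$, and $\int_0^1\theta_vf\,dv\in\cR$ whenever $f\in\cR$.

\section{Main results}\label{sec:main}

Assumptions~\ref{ass:stable} and~\ref{ass:var} are in force from now on. We first express the queue length through the inputs. We then treat the existence of the decay rate, the lower bound, and its tightness.

\subsection{The queue length as a function of the inputs}
For $f\in\Omega^k$ define
\[
\Phi_f(t)\triangleq\sum_{r\in\cP_1(i)}\Pi_r\big[f_{r_1}(t_r)-\kappa_{r_1}t_r\big],\qquad
q_u(f)\triangleq\min_{s\in\cC,\ s_i=u}\Phi_f(s)-\min_{t\in\cC,\ t_i\le u}\Phi_f(t).
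\]
Since $\Phi_{\theta_uf}(t)-\Phi_f(t+u)$ does not depend on $t$, we have $q_u(f)=q_0(\theta_uf)$.

\begin{lemma}\label{lem:rep}
\begin{itemize}
\item[(i)] Both minima are attained, and $q_0$ is continuous on $\Omega^k$.
\item[(ii)] We have $Q_i^{(n)}(u)=n\,q_u(\hat A/\sqrt n)$.
\item[(iii)] For every $t\in\cC$ with $t_i\le u$, we have
$q_u(f)\ge\min\{\Phi_f(s)-\Phi_f(t):\ s\in\cC,\ s\ge t,\ s_i=u\}$.
\end{itemize}
\end{lemma}
The proof, in Appendix~\ref{app:rep}, unrolls a recursion for running minima. The lemma replaces Lemma~1, Remark~3 and Theorem~2 of \cite{ZM}.

\subsection{Existence of the decay rate}
For $b>0$ let
\[
J(b)\triangleq\inf\{\II(f):q_0(f)\ge b\},\qquad J^+(b)\triangleq\inf\{\II(f):q_0(f)>b\}.
\]
Lemma~\ref{lem:rep} and Theorem~\ref{thm:schilder} give
\begin{equation}\label{eq:sandwich}
J(b)\le-\limsup_{n\to\infty}\frac1n\log\PP\big(Q_i^{(n)}>nb\big)\le-\liminf_{n\to\infty}\frac1n\log\PP\big(Q_i^{(n)}>nb\big)\le J^+(b).
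\end{equation}
Call $b$ \emph{regular} if $J(b)=J^+(b)$. At a regular threshold the decay rate exists and equals this common value. Regularity is the $\II$-continuity of the overflow set that is asserted in \cite[Prop.~1]{ZM}.

\begin{proposition}\label{prop:exist}
If the inputs do not cancel, then every $b>0$ is regular. In any case, all but countably many $b>0$ are regular.
\end{proposition}
The proof is in Appendix~\ref{app:exist}. It adds a little work to every noisy input and inspects the queue slightly later.

\subsection{The lower bound}
For $t\in\overline\cT_i$ and $s\in\overline\cS_i(t)$ define
\[
\bar A_i(s,t)\triangleq\sum_{r\in\cP_1(i)}\Pi_r\big[\hat A_{r_1}(t_r)-\hat A_{r_1}(s_r)\big],\qquad
c_i(t,s)\triangleq\sum_{r\in\cP_2(i)}\Pi_r\kappa_{r_1}(t_r-t_i-s_r).
\]
We abbreviate $c=c_i(t,s)$ and
\[
Y=\bar A_i(t-t_i,t),\qquad Z=\bar A_i(s,t),\qquad y=b-d_it_i>0,\qquad z=y-c,
\]
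and we put $k^i_b\triangleq\EE[Y-Z\mid Y=y]$ and $h^i_b\triangleq\EE[Y-Z\mid Z=z]$. These agree with the quantities in \cite{ZM}, because $Y-Z=\bar A_i(t-t_i,s)$ and $\sum_{r\in\cP_2(i)}\Pi_r\kappa_{r_1}=d_i-\kappa_i$. The exponent of \cite{ZM} is
\begin{equation}\label{eq:exponent}
I_b^i(t,s)\triangleq
\begin{cases}
\dfrac{y^2}{2\Var Y},&\text{if }k^i_b<c\text{ or }s=t-t_i,\\[3mm]
\dfrac{z^2}{2\Var Z},&\text{else if }h^i_b>c,\\[3mm]
\dfrac{y^2}{2\Var Y}+\dfrac{(k^i_b-c)^2}{2\Var(Z\mid Y)},&\text{otherwise.}
\end{cases}
\end{equation}
The lines are read in order; in \cite{ZM} they are treated as mutually exclusive. If evaluating \eqref{eq:exponent} would require division by a zero variance, we define $I_b^i(t,s)$ by \eqref{eq:program} below, with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] For every regular $b>0$, and so for every $b>0$ if the inputs do not cancel, the following limit exists and satisfies
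\begin{equation}\label{eq:main}
-\lim_{n\to\infty}\frac1n\log\PP\big(Q_i^{(n)}>nb\big)\ \ge\ \inf_{t\in\cT_i}\ \sup_{s\in\cS_i(t)}I_b^i(t,s).
\end{equation}
\item[(ii)] For every $b>0$, whether or not the inputs cancel,
\[
-\limsup_{n\to\infty}\frac1n\log\PP\big(Q_i^{(n)}>nb\big)\ \ge\ \inf_{t\in\overline\cT_i}\ \sup_{s\in\overline\cS_i(t)}I_b^i(t,s).
\]
\end{itemize}
\end{theorem}
The proof is in Appendix~\ref{app:main}. It uses the following lemma, which is proved there too, and an identity that is immediate from the definitions:
\begin{equation}\label{eq:key}
\Phi_{f^\xi}(s)-\Phi_{f^\xi}(t)-b=\langle\xi,Z\rangle-z.
\end{equation}

\begin{lemma}\label{lem:two}
For $t\in\overline\cT_i$ and $s\in\overline\cS_i(t)$,
\begin{equation}\label{eq:program}
I_b^i(t,s)=\inf\big\{\tfrac12\|\xi\|^2:\ \xi\in\cH,\ \langle\xi,Y\rangle\ge y,\ \langle\xi,Z\rangle\ge z\big\}.
\end{equation}
\end{lemma}

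\subsection{Tightness}
One criterion covers all three lines of \eqref{eq:exponent}.

\begin{corollary}\label{cor:tight}
Let $b$ be regular, let $t\in\overline\cT_i$ with $t_i<0$, and let $s^*\in\overline\cS_i(t)$. Suppose that $\xi^*$ attains \eqref{eq:program} at $(t,s^*)$ and that
\begin{equation}\label{eq:tight}
\langle\xi^*,\bar A_i(s,t)\rangle\ge y-c_i(t,s)\quad\text{for all }s\in\cS_i(t).
\end{equation}
Then the decay rate is at most $I_b^i(t,s^*)$. In particular, \eqref{eq:main} is an equality if its right-hand side equals $I_b^i(t,s^*)$.
\end{corollary}
\begin{proof}
By continuity, \eqref{eq:tight} extends to $\overline\cS_i(t)$. Then \eqref{eq:key} and Lemma~\ref{lem:rep}(iii) give $q_0(f^{\xi^*})\ge b$. Hence $J(b)\le\frac12\|\xi^*\|^2=I_b^i(t,s^*)$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:two} shows that $\langle\xi^*,\cdot\rangle$ is the conditional mean given $Y=y$, given $Z=z$, or given both, according to the line of \eqref{eq:exponent}. The hypotheses of Theorems~4, 5 and~6 of \cite{ZM} imply \eqref{eq:tight} in these three cases.
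\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Fractional Brownian inputs}
We first recover \cite[Thm.~7]{ZM}. Let $\frac12\le H<1$, and suppose that
\[
\EE\big[\hat A_j(u)\hat A_l(v)\big]=\tfrac12\sigma_{j,l}\big(|u|^{2H}+|v|^{2H}-|u-v|^{2H}\big),\qquad\sigma_{j,l}\ge0.
\]
Put $w_r\triangleq\sum_{r'\in\cP_1(i)}\Pi_{r'}\sigma_{r_1,r'_1}$ and $\overline\sigma^2\triangleq\sum_{r\in\cP_1(i)}\Pi_rw_r$, and assume $\overline\sigma^2>0$. The service-rate condition of that theorem implies
\begin{equation}\label{eq:fbm}
\frac{d_i}{2H\overline\sigma^2}\sum_{r\in\cP_2(i)}\Pi_rw_r\big[\alpha_r^{2H}+1-(1-\alpha_r)^{2H}\big]\le\sum_{r\in\cP_2(i)}\Pi_r\kappa_{r_1}\alpha_r
\quad\text{for all }\alpha\in(0,1)^{\cP_2(i)}.
\end{equation}

\begin{corollary}
Under \eqref{eq:fbm}, for every $b>0$ the decay rate equals
$\dfrac1{2\overline\sigma^2}\Big(\dfrac b{1-H}\Big)^{2-2H}\Big(\dfrac{d_i}H\Big)^{2H}$.
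\end{corollary}
\begin{proof}
Every $b$ is regular by Remark~\ref{rem:cancel}(i). Write $T=-t_i$. Two increments of length $T$ of a standard fractional Brownian motion have covariance at most $T^{2H}$, so $\Var Y\le\overline\sigma^2T^{2H}$. Taking $s=t-t_i$ in \eqref{eq:main} shows that the rate is at least $\min_{T>0}(b+d_iT)^2/(2\overline\sigma^2T^{2H})$. This is the stated value, and it is attained where $b+d_iT=d_iT/H$.

For this $T$, take $t=(-T,\dots,-T)$ and $s^*=0$. Then $\Var Y=\overline\sigma^2T^{2H}$ and $\xi^*=yY/\Var Y$. For $s_r=-\alpha_rT$, the two sides of \eqref{eq:fbm} are $k_b^i/T$ and $c/T$. So \eqref{eq:tight} holds, and Corollary~\ref{cor:tight} gives the reverse inequality.
\end{proof}

\subsection{A threshold that is not regular}\label{sec:counter}
Consider two nodes with $p_{1,2}=1$, $\lambda_1=\lambda_2=1$, $\mu_1=2$ and $\mu_2=2+\varepsilon$. With $X_1,X_2$ independent standard normal variables, let
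\[
\hat A_1(u)=X_1(1-\cos u)+X_2\sin u,\qquad \hat A_2(u)=\gamma\big[X_1\sin u+X_2(\cos u-1)\big].
\]
The increments are stationary and the covariance is smooth and bounded, so all assumptions of \cite{ZM} hold.

\begin{proposition}\label{prop:counter}
For suitable $\gamma,\varepsilon,b>0$ and $i=2$,
\[
-\limsup_{n\to\infty}\frac1n\log\PP\big(Q_2^{(n)}>nb\big)\ >\ J(b)=\inf\Big\{\II(f):f\in\overline{\{q_0>b\}}\Big\}.
\]
Thus $b$ is not regular, and \cite[Prop.~1]{ZM} fails.
\end{proposition}
The proof, in Appendix~\ref{app:counter}, shows that increasing the amplitude of the inputs can lower the peak of the second queue. The example refutes the intermediate step in \cite{ZM}; it is not a counterexample to the inequality \eqref{eq:main}.

\section{Conclusions}\label{sec:concl}
The bound of Zubeldia and Mandjes follows from a formula for the queue length, one use of Schilder's theorem, and the Cauchy--Schwarz inequality. The existence of the decay rate is a separate matter, which we have settled for all thresholds when the inputs do not cancel. Two questions remain open for cancelling inputs at the countably many thresholds that are not regular:
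\begin{itemize}
\item[(i)] Does the decay rate always exist?
\item[(ii)] Can $\overline\cT_i$ be replaced by $\cT_i$ in Theorem~\ref{thm:main}(ii)?
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:rep}}\label{app:rep}

(i) By shifting, we may take $u=0$. On $\overline\cT_i$, the right-hand side of \eqref{eq:drift} is at least a positive multiple of $|t|$. Since $f$ is sublinear, there are $a,a'>0$ such that $\Phi_g(t)\ge a|t|-a'$ for all $t\in\overline\cT_i$ and all $g$ in a neighborhood of $f$. As $\Phi_g(0)=0$, both minima can be restricted to one compact set for all these $g$. On that set, $\Phi_g\to\Phi_f$ uniformly as $g\to f$.

(ii) Let $f=\hat A/\sqrt n$. Going through the nodes in topological order, define
\begin{equation}\label{eq:rec}
N_j(u)\triangleq f_j(u)-\kappa_ju+\sum_{l\in\Nin(j)}p_{l,j}M_l(u),\qquad M_j(u)\triangleq\min_{v\le u}N_j(v).
\end{equation}
By induction, $N_j$ and $M_j$ are finite and continuous, with asymptotic slope $-d_j<0$ at $-\infty$. The three equations in \eqref{eq:net} give in turn, again by induction,
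\begin{align*}
I_j^{(n)}(u,v)/n&=\mu_j(v-u)+N_j(v)-N_j(u),\\
Q_j^{(n)}(u)/n&=N_j(u)-M_j(u),\\
D_j^{(n)}(u,v)/n&=\mu_j(v-u)+M_j(v)-M_j(u).
\end{align*}
Now substitute \eqref{eq:rec} into itself. Each path ending at $i$ contributes its own time variable, and a positively weighted sum of minima over separate variables is a joint minimum. Hence $N_i(u)=\min\{\Phi_f(s):s\in\cC,\ s_i=u\}$, and so $N_i(u)-M_i(u)=q_u(f)$.

(iii) Let $s$ attain the first minimum in $q_u(f)$. Each term of $\Phi_f$ depends on one coordinate, so
\[
\Phi_f(s\vee t)-\Phi_f(t)=\Phi_f(s)-\Phi_f(s\wedge t)\le q_u(f).
\]
The vector $s\vee t$ lies in $\cC$, dominates $t$, and has $i$-coordinate $u$. \qed

\section{Proof of Lemma \ref{lem:two} and Theorem \ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Where \eqref{eq:exponent} is undefined, \eqref{eq:program} holds by definition. Otherwise, we exhibit a feasible $\xi^*=\alpha Y+\beta Z$ with $\alpha,\beta\ge0$ that meets with equality each constraint whose coefficient is nonzero. Every feasible $\xi$ then satisfies
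\[
\|\xi\|\,\|\xi^*\|\ge\langle\xi,\xi^*\rangle\ge\alpha y+\beta z=\|\xi^*\|^2,
\]
so $\xi^*$ is optimal. With $\Gamma=\langle Y,Z\rangle$, we have
\[
k_b^i-c=z-\frac{y\Gamma}{\Var Y},\qquad c-h_b^i=y-\frac{z\Gamma}{\Var Z}.
\]
For the three lines of \eqref{eq:exponent}, take respectively
\[
(\alpha,\beta)=\Big(\frac y{\Var Y},\,0\Big),\qquad\Big(0,\,\frac z{\Var Z}\Big),\qquad\Big(\frac{c-h_b^i}{\Var(Y\mid Z)},\,\frac{k_b^i-c}{\Var(Z\mid Y)}\Big).
\]
In the first two cases, the condition defining the line says that the other constraint holds. In the third case, $(\alpha,\beta)$ solves $\langle\xi^*,Y\rangle=y$ and $\langle\xi^*,Z\rangle=z$, and the defining conditions say that $\alpha,\beta\ge0$. In each case $\frac12\|\xi^*\|^2$ is the value in \eqref{eq:exponent}. For the third, expand $\xi^*$ in the orthogonal pair $Y$, $Z-\EE[Z\mid Y]$.

It remains to check that $z>0$ in the second case, where $y\Gamma\le z\Var Y$ and $z\Gamma>y\Var Z$. If $z\le0$, the second inequality forces $\Gamma<0$. Multiplying the first by $\Gamma$ then gives $z\Gamma\Var Y\le y\Gamma^2\le y\Var Y\Var Z$, which contradicts the second.
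\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f=f^\xi$ satisfy $q_0(f)>b$. Since $\cT_i$ is dense in $\overline\cT_i$, there is $t\in\cT_i$ such that
\begin{equation}\label{eq:allS}
\Phi_f(s)-\Phi_f(t)\ge b\quad\text{for all }s\in\cC\text{ with }s_i=0.
\end{equation}
Fix $s\in\overline\cS_i(t)$, and apply \eqref{eq:allS} to $t-t_i$ and to $s$. By \eqref{eq:key}, this gives $\langle\xi,Y\rangle\ge y$ and $\langle\xi,Z\rangle\ge z$. So $\II(f)\ge I_b^i(t,s)$ by Lemma~\ref{lem:two}. Thus $J^+(b)$ is at least the right-hand side of \eqref{eq:main}, and (i) follows from \eqref{eq:sandwich} and Proposition~\ref{prop:exist}.

If we only know that $q_0(f)\ge b$, then \eqref{eq:allS} holds for a minimizer $t\in\overline\cT_i$ of $\Phi_f$. The same argument bounds $J(b)$ from below, and \eqref{eq:sandwich} gives (ii).
\end{proof}

\section{Proof of Proposition \ref{prop:exist}}\label{app:exist}

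The function $J$ is non-decreasing and $J^+(b)=\inf_{b'>b}J(b')$, which proves the second statement. For the first, let $f\in\cR$ satisfy $q_0(f)\ge b$. We must show that $J^+(b)\le\II(f)$. Choose $t\in\overline\cT_i$ that satisfies \eqref{eq:allS}; necessarily $t_i<0$. Choose $T\ge1$ with $t\ge-T$.

\smallskip
\emph{Step 1: there is $g\in\cR$ whose noisy coordinates increase strictly on $[-T,T]$.}
Consider the sums in \eqref{eq:cancel} for measures on $[-T,T]$ of total mass one. They form a convex subset of $\cH$, which is compact because $\hat A$ is continuous in $L^2$. This set does not contain $0$, so its element $\xi_0$ of least norm has positive inner product with all its elements. Hence $e\triangleq f^{-\xi_0}$ satisfies $e_j(u+1)>e_j(u)$ for $|u|\le T$ and every noisy $j$. Take $g\triangleq\int_0^1\theta_ve\,dv\in\cR$, for which $g_j'(u)=e_j(u+1)-e_j(u)$.

\smallskip
\emph{Step 2: for each $\varepsilon>0$ there is $\delta>0$ with $q_\delta(f+\varepsilon g)>b$.}
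On the compact convex set $K\triangleq\{s\in\cC:s\ge t,\ s_i\le1\}$, define
\[
\Delta(s)\triangleq\Phi_{f+\varepsilon g}(s)-\Phi_{f+\varepsilon g}(t).
\]
Call a coordinate $r$ noisy if the node $r_1$ is noisy. Paths in $\cR$ vanish at all other nodes, so $\Delta$ is affine in the other coordinates. If $s\in K$ and $s_i=0$, then $\Delta(s)\ge b$ by \eqref{eq:allS} and Step~1. The inequality is strict if $s_r>t_r$ for some noisy $r$.

Since $\Delta(t)=0$, we can choose $\eta\in(0,-t_i)$ such that $\Delta(s)<b$ whenever $s\in K$ and $s\le t+\eta$. Let $K'$ be the set of $s\in K$ with $s_r\ge t_r+\eta$ for some noisy $r$. The compact set $\{s\in K':\Delta(s)\le b\}$ misses the hyperplane $s_i=0$. It therefore misses the hyperplane $s_i=\delta$ for some $\delta\in(0,1)$.

Now let $s\in K\setminus K'$ with $s_i=\delta$, and put $s'\triangleq s\wedge(t+\eta)\in K$. The vectors $s$ and $s'$ agree in every noisy coordinate, so $\Delta$ is affine on the segment between them. Since $s'_i<0<s_i$, an interior point of this segment has $i$-coordinate $0$, and there $\Delta\ge b$. As $\Delta(s')<b$, it follows that $\Delta(s)>b$.

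Thus $\Delta(s)>b$ for all $s\in K$ with $s_i=\delta$, and Lemma~\ref{lem:rep}(iii) gives $q_\delta(f+\varepsilon g)>b$.

\smallskip
By Step~2 and shift invariance, $J^+(b)\le\II(\theta_\delta(f+\varepsilon g))=\II(f+\varepsilon g)$. Letting $\varepsilon\downarrow0$ completes the proof. \qed

\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

Up to additive constants, the paths in $\cR$ are the time shifts of $(-a\cos u,\ \gamma a\sin u)$ with amplitude $a\ge0$. Such a path has rate $a^2/2$. Let $m(a)$ be the maximum of $q_0$ over the paths of amplitude $a$; it is continuous in $a$. Here $\kappa_1=1$ and $\kappa_2=\varepsilon-1$, so \eqref{eq:rec} becomes, up to constants,
\[
N_1(u)=-a\cos u-u,\qquad N_2(u)=G(u)-\varepsilon u,\qquad G(u)\triangleq\gamma a\sin u+u+M_1(u).
\]
The function $G$ is $2\pi$-periodic and does not depend on $\varepsilon$. With $\operatorname{osc}G\triangleq\max G-\min G$, we get
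\begin{equation}\label{eq:osc}
\operatorname{osc}G-2\pi\varepsilon\le m(a)\le\operatorname{osc}G.
\end{equation}

Take $a=\beta/\gamma$ with $\beta\in\{1,2\}$, and let $\gamma\downarrow0$. The function $N_1$ has a local minimum at $u_0=\arcsin(1/a)=O(\gamma)$, and first returns to that level at a time $2\pi-w$. The equation $N_1(2\pi-w)=N_1(u_0)$ reads $a(1-\cos w)=2\pi-w+O(\gamma)$, so $w=\sqrt{4\pi\gamma/\beta}+O(\gamma)$. One period splits into two intervals.
\begin{itemize}
\item On $[u_0,2\pi-w]$, $M_1$ is constant, so $G$ equals $u+\beta\sin u$ plus a constant. For small $\gamma$, its minimum there is at the left end and its maximum is at the right end. They differ by $2\pi-(1+\beta)w+O(\gamma)$.
\item On $[-w,u_0]$, $M_1=N_1$, so $G(u)=\beta\sin u-a\cos u$. This decreases until $u=-\arctan\gamma$, and then increases by $O(\gamma)$.
\end{itemize}
Therefore
\[
\operatorname{osc}G=2\pi-\frac{1+\beta}{\sqrt\beta}\sqrt{4\pi\gamma}+O(\gamma).
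\]
The factor $(1+\beta)/\sqrt\beta$ equals $2$ for $\beta=1$, and $3/\sqrt2>2$ for $\beta=2$. Choosing first $\gamma$ and then $\varepsilon$ small, \eqref{eq:osc} gives $m(1/\gamma)>m(2/\gamma)$.

Let $b\triangleq\max_{a\le2/\gamma}m(a)>0$. This maximum is attained at some $a<2/\gamma$, so $J(b)<2/\gamma^2$. On the other hand, $Q_2^{(n)}>nb$ forces the amplitude $\sqrt{(X_1^2+X_2^2)/n}$ of $\hat A/\sqrt n$ to exceed $2/\gamma$. That event has probability $e^{-2n/\gamma^2}$, which proves the strict inequality.

Finally, the closure of $\{q_0>b\}$ in $\Omega^2$ is $\{q_0\ge b\}$. Indeed, if $q_0(f)\ge b$, then adding $\delta\max\{-1,\min\{u,0\}\}$ to $f_2(u)$ strictly increases $q_0$, for every $\delta>0$. \qed

\end{document}
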